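\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tf}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
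\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Batyrev and Borisov Duality for Cluster Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Borisov's duality for nef-partitions in broken line convex geometry, and a version of Batyrev's mirror theorem for cluster varieties.
A reflexive set and its polar define two families of Calabi--Yau hypersurfaces, in minimal models of mirror cluster varieties.
For smooth mirror pairs, and when both sets admit lattice triangulations, we compute the Hodge numbers $h^{1,q}$ of these families and show that they are exchanged.
For threefolds and fourfolds this gives mirror symmetry of the whole Hodge diamond.
An example shows that the duality can fail without the triangulations.
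\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we carry the following three results of toric mirror symmetry over to cluster varieties.
\begin{enumerate}
\item A nef-partition of a reflexive polytope has a dual nef-partition \cite{Bor}.
\item The anticanonical hypersurfaces associated to a reflexive polytope have crepant resolutions by Calabi--Yau orbifolds, which are smooth in dimension three \cite{Bat94}.
\item Polar duality exchanges the Hodge numbers which count K\"ahler and complex moduli \cite{Bat94}.
\end{enumerate}
The dual tori are replaced by mirror cluster varieties $U$ and $U^\vee$. Monomials are replaced by $\tf$-functions, and polytopes by the polytopal sets of broken line convex geometry.
Fr\'ias-Medina and Magee developed this geometry in \cite{FM} as part of a program, with Bossinger, Cheung and N\'ajera Ch\'avez, whose goal is such a generalization.
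They left the first item as an open problem, and we begin by solving it.

\begin{theorem}[Theorem~\ref{thm:Borisov}]
Let $\Delta=\Delta_1+\dots+\Delta_s$ be a nef-partition of a reflexive subset of $(U^\vee)^{\mathrm{trop}}(\Q)$. Then the sets
\[\nabla_j:=\{n\in U^{\mathrm{trop}}(\Q):\lra{n,m}\geq-\delta_{ij}\text{ for all }i\text{ and all }m\in\Delta_i\}\]
form a nef-partition of a reflexive set, and this construction is an involution.
\end{theorem}

Next, we turn to geometry. We work with {\it smooth mirror pairs} (Definition~\ref{def:pair}). These include the cluster varieties of all locally acyclic quivers of really full rank with a reddening sequence. No finite type assumption is made.
A reflexive set $\Delta$ and its polar $\nabla$ give minimal models $X\supset U$ and $X^\vee\supset U^\vee$.
Batyrev resolves the toric versions by triangulating the boundaries of $\Delta$ and $\nabla$, using all lattice points as vertices.
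In broken line convex geometry such a triangulation need not exist. We call a reflexive set {\it triangulable} if it does (Definition~\ref{def:triangulable}).
Our main result is the following.

\begin{theorem}[Corollary~\ref{cor:CY}, Theorem~\ref{thm:mirror}]
Let $(U,U^\vee)$ be a smooth mirror pair of dimension $d\geq4$, and let $\Delta$ and $\nabla$ be polar reflexive sets, both triangulable.
Then $X$ and $X^\vee$ are Gorenstein Fano varieties.
Their general anticanonical hypersurfaces $Z$ and $Z^\vee$ have projective crepant resolutions by Calabi--Yau orbifolds, which are smooth if $d=4$. Moreover,
\[h^{p,q}_\st(Z)=h^{d-1-p,q}_\st(Z^\vee)\]
whenever $p$ or $q$ lies in $\{0,1,d-2,d-1\}$. If $Z$ is a threefold or a fourfold, this holds for all $p$ and $q$.
\end{theorem}

The toric proof uses the torus action to express the cohomology of boundary divisors through interior lattice points of faces.
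Here there is no such action, and the faces do not even form a complex.
Instead we compare two degenerations.
A degeneration of $X$ bounds the cohomology of its boundary divisors {\emph{from below}} by the cohomology of certain tropical regions.
A toric degeneration of the mirror bounds the cohomology of the mirror divisors {\emph{from above}} by the cohomology of the same regions.
Exchanging $U$ and $U^\vee$ then forces equality. See Theorem~\ref{thm:boundary}.
The other ingredient is the cluster symplectic form, which controls both the singularities at the boundary and the logarithmic cotangent bundle.

The minimal models and their toric degenerations come from \cite{GHKK}; see also \cite{CMN,BFMN}.
We rely throughout on the valuative independence and theta reciprocity theorems of \cite{CMMM}.
Related polytopes and Fano compactifications are studied in \cite{EHM,LZ,EFMS}.
In the toric case the duality of all stringy Hodge numbers is due to Batyrev and Borisov \cite{BB96b}, and Harder and Lee \cite{HL} extended it to toric Landau--Ginzburg models.
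Our use of the residue sequence follows \cite{BB96a}, and degenerating by means of a convex function on the mirror side is the point of view of \cite{Gro}.
We know of no earlier theorem on Hodge numbers for the general cluster construction.

Finally, we should say what is not proved here.
We do not treat the inner Hodge numbers when $\dim Z\geq5$, nor the Hodge numbers of complete intersections with $s\geq2$.
Triangulability is automatic for tori, but in general it is a real restriction. For instance, it excludes $\mathrm{Gr}(2,4)$ with its positroid boundary.
It cannot simply be dropped: Example~\ref{ex:failure} gives polar reflexive sets whose threefolds have stringy Euler numbers $0$ and $2$.

\section{Background}

We work over $\CC$. Let $M$ and $N$ be dual lattices of rank $d$, with pairing $\ell\cdot n$, and set $T=\Spec\CC[M]$ and $T^\vee=\Spec\CC[N]$.
A point $n\in N_\R$ defines the monomial valuation $n(\sum c_\ell z^\ell)=\min_{c_\ell\neq0}\ell\cdot n$.
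We fix a seed once and for all, so that $U^{\mathrm{trop}}(\Q)=N_\Q$ and $(U^\vee)^{\mathrm{trop}}(\Q)=M_\Q$.
Every definition and result below has a mirror version, obtained by exchanging the two sides.

\subsection{Mirror pairs and results from \texorpdfstring{\cite{CMMM}}{CMMM}}

We first isolate the properties of cluster varieties that we use.

\begin{definition}\label{def:pair}
A {\it smooth mirror pair} consists of smooth affine varieties $U$ and $U^\vee$, containing $T$ and $T^\vee$ as dense open subsets, for which the following statements and their mirror versions hold.
\begin{itemize}
\item[(M1)] $\cO(U)$ has a basis $\{\tf_m\}_{m\in M}$ with $\tf_0=1$. For a fixed linear function $\omega:M\to\Z$, every exponent $\ell$ of $\tf_m-z^m$ satisfies $\omega(\ell)>\omega(m)$.
\item[(M2)] (Valuative independence) $n(\sum c_m\tf_m)=\min_{c_m\neq0}n(\tf_m)$ for all $n\in N$.
\item[(M3)] (Theta reciprocity) $n(\tf_m)=m(\tf_n)$. We denote this number by $\lra{n,m}$.
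\item[(M4)] The invariant volume form $\Omega$ of $T$ extends to a nowhere vanishing form on $U$. For some $k\geq0$, an invariant symplectic form on $T\times\Gm^k$ with integer coefficients extends to a regular form $\varpi$ on $U\times\Gm^k$.
\item[(M5)] $U\setminus T$ and $U^\vee\setminus T^\vee$ have the same number $r$ of irreducible components.
\end{itemize}
\end{definition}

Consider a skew-symmetric seed with mutable basis vectors $e_1,\dots,e_r\in N$, and let $v_1,\dots,v_r\in M$ be the columns of its extended exchange matrix.
It has {\it really full rank} if the $v_i$ extend to a basis of $M$.
As in \cite{CMMM}, the mirror is obtained by exchanging $(N,e_i)$ with $(M,v_i)$.

\begin{prop}
Suppose the seed has really full rank, is locally acyclic, and has a reddening sequence. Then the spectra of its upper cluster algebra and of the mirror one, with frozen variables inverted, form a smooth mirror pair.
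\end{prop}

\begin{proof}
The mirror is a seed of the same kind, with the opposite mutable quiver.
Both spectra are smooth varieties by \cite[Theorems~4.1, 4.2 and~7.7]{Mul}.
The full Fock--Goncharov conjecture holds by \cite[Proposition~0.14]{GHKK}, and this gives (M1) for any $\omega$ which is positive on the $v_i$.
Properties (M2) and (M3) are \cite[Theorem~1.1]{CMMM}.

By \cite[Corollary~1.9]{BFZ}, $U$ agrees outside codimension two with the union of $T$ and the $r$ adjacent cluster tori.
Each of these adds one divisor, since $1+z^{v_i}$ is irreducible.
This gives (M5) and the claim about $\Omega$.
The exchange matrix extends to a skew form on $N$, and the associated $2$-form is regular on every cluster torus \cite{GSV}.
The kernel of the skew form meets the span of the $e_i$ trivially.
So there are monomials $u_1,\dots,u_k$ in the frozen variables whose exponents restrict to a rational basis of the dual of this kernel.
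Adding $\sum d\log u_j\wedge d\log s_j$, where the $s_j$ are coordinates on $\Gm^k$, gives $\varpi$.
\end{proof}

\subsection{Broken line convex geometry}

This subsection and \S\ref{sec:nef} use only (M1)--(M3).
The pairing $\lra{\cdot,\cdot}$ extends to $N_\Q\times M_\Q$. In each variable it is positively homogeneous and a minimum of finitely many linear functions.
As in \cite{FM}, we have tropical half-spaces and hyperplanes
\[K(n,c)=\{m:\lra{n,m}\geq-c\},\qquad H(n,c)=\{m:\lra{n,m}=-c\}.\]
For a bounded set $A\subset M_\Q$ put
\[h_A(n)=\sup_{a\in A}\bigl(-\lra{n,a}\bigr),\qquad A^\circ=\{h_A\leq1\},\qquad \hull(A)=\{m:-\lra{\cdot,m}\leq h_A\}.\]
Then $h_{\hull(A)}=h_A$, and $\hull(A)$ is bounded because $\lra{n,m}\leq m\cdot n$.
If $0\in A$, then $\hull(A)=A^{\circ\circ}$, which is identified in \cite[\S5.3]{FM} with the closed broken line convex hull of $A$. We only use the description by half-spaces.

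We write $A+B$ for the hull of the tropical Minkowski sum of \cite{FM}. That sum consists of all $m$ such that $\tf_{km}$ occurs in $\tf_{ka}\tf_{kb}$ for some $a\in A$, $b\in B$ and $k>0$.
By (M2),
\begin{equation}\label{eq:additive}
h_{A+B}=h_A+h_B.
\end{equation}
A set is {\it integral} if it is the hull of a finite subset of $M$.
Sums of integral sets are integral, since by (M2) it suffices to take $k=1$ and $a,b$ in the given finite sets.
A set $\Delta\ni0$ is {\it reflexive} if $\Delta$ and $\Delta^\circ$ are integral.

A bounded finite intersection $P$ of tropical half-spaces is {\it polytopal}.
Its {\it face} $P^n$ is the set where $\lra{n,\cdot}$ is minimal, and a {\it vertex} is a face with one point.
In our seed $P$ is also an ordinary rational polytope. We call its ordinary vertices {\it corners}. A corner need not be a vertex.

\begin{lemma}\label{lem:vertices}
For $n$ outside finitely many hyperplanes, $P^n$ is a vertex. Hence every face contains a vertex, and $h_P=\max_q(-\lra{\cdot,q})$, where $q$ runs over the vertices.
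\end{lemma}

\begin{proof}
By concavity, $P^n$ is a union of ordinary faces. Choose $k$ with $kq\in M$ for all corners $q$.
Outside finitely many hyperplanes, $n$ separates all exponents occurring in the $\tf_{kq}$.
If two corners $q$ and $q'$ had the same pairing with such an $n$, then $\tf_{kq}$ and $\tf_{kq'}$ would have proportional initial terms, contradicting (M2).
The remaining claims follow by perturbing $n$.
\end{proof}

\subsection{Results from birational and toric geometry}\label{sec:facts}

We will use the following standard facts.
\begin{enumerate}
\item\label{it:lc} Let $Y$ be a normal variety, birational to a torus whose invariant volume form has divisor $-B$ on $Y$, with $B\geq0$. Then $(Y,B)$ is log canonical (lc). Its quasi-monomial valuations of log discrepancy zero are the monomial valuations of the torus which have a center on $Y$. If the pair is dlt, they are subdivided into simplicial cones according to their centers, which are the strata. (See \cite{Kol,NX}.)
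\item\label{it:qdlt} Suppose a point of a $d$-dimensional lc pair lies on $d$ boundary components of coefficient one which are $\Q$-Cartier. Then near this point the pair is an abelian quotient of a simple normal crossing (snc) pair, by a group preserving each component \cite[Proposition~34]{dFKX}.
\item\label{it:dlt} Let $(Y,B+Y_0)$ be lc and projective over $\mathbb{A}^1$, where $Y_0$ is the central fiber. After a base change $t\mapsto t^k$, it has a crepant dlt model near $0$ with reduced central fiber, extracting any given lc place. (Run the construction of \cite[Theorem~1.34]{Kol} from a semistable resolution \cite[Theorem~7.17]{KM}.) The strata of a dlt pair are dlt by adjunction, and have rational singularities \cite[\S4.2]{Kol}.
\item\label{it:DB} A union of lc centers is Du Bois \cite[Theorem~1.4]{KK}. In a flat projective family, $h^i(\cO)$ is constant near a Du Bois fiber \cite{DJ}.
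\item\label{it:BB} If $L$ is a nef line bundle with polytope $P$ on a complete toric variety, then all torus weights of $H^*(L^{-1})$ lie in $-P$ \cite[Theorem~9.2.7]{CLS}.
\end{enumerate}

\section{Duality for nef-partitions}\label{sec:nef}

\begin{definition}
A {\it nef-partition} of a reflexive set $\Delta\subset M_\Q$ is a decomposition $\Delta=\Delta_1+\dots+\Delta_s$ into integral sets containing $0$.
\end{definition}

Write $h_j=h_{\Delta_j}$, and let $E$ be the set of non-zero lattice points of $\Delta^\circ$. Then $E^\circ=\Delta$.
The $h_j$ take non-negative integer values on $N$. Their sum $h_\Delta$ is positive away from $0$, since $\Delta^\circ$ is bounded.
So $E=E_1\sqcup\dots\sqcup E_s$, where $h_i=\delta_{ij}$ on $E_j$.
Put $k_j=h_{E_j\cup\{0\}}$, a function on $M_\Q$.
The duality comes down to a single inequality.

\begin{lemma}\label{lem:inequality}
For all $n\in N_\Q$ and $m\in M_\Q$, we have $-\lra{n,m}\leq\sum_jh_j(n)k_j(m)$.
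\end{lemma}

\begin{proof}
Rescale $m$ so that $a_j:=k_j(m)\leq1$ for all $j$, and let $A=\{m\}+\sum_j(1-a_j)\Delta_j$. By \eqref{eq:additive},
\[h_A=-\lra{\cdot,m}+\sum_j(1-a_j)h_j.\]
On $E_j$ this is at most $a_j+(1-a_j)=1$. So $A\subset E^\circ=\Delta$, and therefore $h_A\leq\sum_jh_j$. This is the claim.
\end{proof}

\begin{theorem}\label{thm:Borisov}
Let $\nabla_j=\{n:h_i(n)\leq\delta_{ij}\text{ for all }i\}$. Then
\begin{enumerate}
\item $\nabla_j=\hull(E_j\cup\{0\})$ and $\Delta^\circ=\hull(\nabla_1\cup\dots\cup\nabla_s)$;
\item $(\nabla_1+\dots+\nabla_s)^\circ=\hull(\Delta_1\cup\dots\cup\Delta_s)$;
\item $\nabla_1+\dots+\nabla_s$ is a nef-partition of a reflexive set, and its dual is $\Delta_1+\dots+\Delta_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\nabla_j$ is an intersection of tropical half-spaces containing $E_j\cup\{0\}$, so it contains their hull.
Conversely, if $n\in\nabla_j$, then Lemma~\ref{lem:inequality} gives $-\lra{n,\cdot}\leq k_j$. This proves the first item, and shows that $h_{\nabla_j}=k_j$.

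By \eqref{eq:additive}, the left side of the second item is $\{\sum_jk_j\leq1\}$.
It contains each $\Delta_i$, since $k_j\leq\delta_{ij}$ there, and hence it contains their hull.
If $\sum_jk_j(m)\leq1$, then Lemma~\ref{lem:inequality} gives $-\lra{\cdot,m}\leq\max_jh_j$, which is the opposite inclusion.

Thus $\sum_j\nabla_j$ and its polar are integral.
Finally, if $k_j(m)\leq\delta_{ij}$ for all $j$, then $-\lra{\cdot,m}\leq h_i$ by Lemma~\ref{lem:inequality}, so $m\in\Delta_i$.
\end{proof}

\section{Minimal models of reflexive sets}

From now on $(U,U^\vee)$ is a smooth mirror pair, $\Delta\subset M_\Q$ is reflexive, and $\nabla=\Delta^\circ$.
Let $E\subset N$ and $E^\vee\subset M$ be the sets of non-zero lattice points of $\nabla$ and $\Delta$.
We have $h_\Delta=1$ on $E$, so the elements of $E$ are primitive.
For $w\in\Q^E$, respectively $w\in\Q^{E^\vee}$, put
\[P_w=\bigcap_{n\in E}K(n,w_n)\subset M_\Q,\qquad Q_w=\bigcap_{m\in E^\vee}K(m,w_m)\subset N_\Q.\]
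These sets are polytopal. With $\one=(1,\dots,1)$, we have $P_\one=\Delta$ and $Q_\one=\nabla$.

\subsection{Triangulations and crepant models}

For $w\in\Z^E$, let $\Gamma_w=\{f\in\cO(U):n(f)\geq-w_n\text{ for all }n\in E\}$.
By (M2) it has the basis $\{\tf_m:m\in P_w\cap M\}$.
The ring $\bigoplus_w\Gamma_w$ is finitely generated. Indeed, its graded pieces are finite dimensional, and by (M1) its $\omega$-initial terms span the monoid ring of a rational polyhedral cone.

For positive $w$, let $X_w=\Proj\bigoplus_k\Gamma_{kw}\tau^k$. This depends only on the ray of $w$.
The ring is cut out of $\cO(U)[\tau^{\pm1}]$ by the valuations $(n,w_n)$, so it is normal, and every component of the divisor of $\tau$ is given by one of these valuations.
Thus $X_w$ is a normal projective compactification of $U$ whose boundary components are among the divisors $D_n$ with valuation $n\in E$.
Its reduced boundary is the polar divisor of $\Omega$, so Item~\ref{it:lc} of \S\ref{sec:facts} applies.
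By (M2), the ideal of the center of any $n\in N$ is spanned by the $\tf_m\tau^k$ with $m\notin kP_w^n$. Hence inclusions of centers correspond to inclusions of faces.

We write $X=X_\one$, with boundary $D$. The mirror construction gives $X^\vee$.

\begin{definition}\label{def:triangulable}
We say $\nabla$ is {\it triangulable} if there is an open convex cone $C\subset\Q^E_{>0}$, with $\one$ in its closure, such that for all $w\in C$:
\begin{itemize}
\item each hyperplane $H(n,w_n)$, $n\in E$, meets $P_w$; and
\item each vertex of $P_w$ lies on exactly $d$ of these hyperplanes.
\end{itemize}
Triangulability of $\Delta$ is defined in the same way, using $Q_w$ and a cone $C^\vee$.
\end{definition}

Less formally, a small radial perturbation of the lattice points of $\partial\nabla$ is the vertex set of a simplicial polytopal set.
For a torus this always holds.
If finitely many hyperplanes cut $C$ into open pieces, one piece still has $\one$ in its closure. We refer to replacing $C$ by this piece as {\it shrinking} $C$.

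\begin{prop}\label{prop:model}
Let $\nabla$ be triangulable. After shrinking $C$, the variety $\hX:=X_w$ is independent of $w\in C$ and has a crepant morphism $\pi:\hX\to X$.
Its boundary is $\hD=\sum_{n\in E}D_n$, each $D_n$ is $\Q$-Cartier, and each lc center of codimension $c$ lies on $c$ of the $D_n$.
\end{prop}

\begin{proof}
The $X_w$ are the GIT quotients of $\Spec\bigoplus_w\Gamma_w$ by a torus. Shrink $C$ into a chamber of the GIT fan \cite{BH}. This gives the independence of $w$, and the morphism $\pi$.

For $w\in C$, the sum of the $w_nD_n$ over those $n$ which are divisors on $\hX$ is $\Q$-Cartier and ample, and its section ring determines $P_w$.
Since $w_n=h_{P_w}(n)$, the set $P_w$ determines $w$. So every $n\in E$ is a divisor on $\hX$.
As $C$ is open, each $D_n$ is $\Q$-Cartier.
The coefficient of $D_n$ in $\pi^*D$ is $h_\Delta(n)=1$, so $\pi$ is crepant.

By Lemma~\ref{lem:vertices}, every lc center contains a point corresponding to a vertex of $P_w$. This point lies on $d$ of the $D_n$. The last claim now follows from Item~\ref{it:qdlt} of \S\ref{sec:facts}.
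\end{proof}

\begin{remark}\label{rem:converse}
Conversely, suppose $\Pic U$ is finite and $X$ is dominated by a projective compactification of $U$ with snc boundary $\sum_{n\in E}D_n$. Then $\nabla$ is triangulable. Take for $C$ the positive $w$ with $\sum w_nD_n$ ample; the vertices of $P_w$ correspond to the zero-dimensional strata.
\end{remark}

Proposition~\ref{prop:model} controls $\hX$ only at general points of the strata. The symplectic form takes care of the other points. The argument is in the spirit of the product decomposition of symplectic singularities \cite{Kal}.

\begin{prop}\label{prop:orbifold}
Near every point, $(\hX,\hD)$ is the quotient of an snc pair by a finite abelian group acting freely in codimension one.
\end{prop}

\begin{proof}
Near the given point, take the abelian cover, \'etale in codimension one, on which all $D_n$ become Cartier. Let $Y$ be its product with $\Gm^k$, and let $y\in Y$ lie over the point.
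Let $B_i=\{f_i=0\}$, for $1\leq i\leq c$, be the boundary components through $y$, and put $B=\sum B_i$. We must show that $(Y,B)$ is snc at $y$.

The complement of $B$ is \'etale over $U\times\Gm^k$, hence smooth.
By Proposition~\ref{prop:model} and Item~\ref{it:qdlt}, the pair is snc at the generic point of each lc center, so it is dlt.
Thus $B_i$ and $B_i\cap B_j$ are normal, and irreducible near $y$. Since the $B_i$ are Cartier, the snc locus $Y^\circ$ has complement of codimension at least three.
On $Y^\circ$ the form $\varpi$ is logarithmic and its top power generates $K_Y+B$. So it identifies logarithmic vector fields with logarithmic $1$-forms.

The residue of $\varpi$ along $B_1$ is $d\log g$, where $g$ is the restriction of a monomial.
This form has poles only along the $B_1\cap B_j$. So near $y$, the function $g$ is the restriction of $\tilde g=u\prod_{j\neq1}f_j^{k_j}$ for some unit $u$.
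Define a logarithmic vector field $\xi$ on $Y^\circ$ by $\iota_\xi\varpi=d\log\tilde g$.
Along $B_1$, contracting $\varpi$ with the Euler field $f_1\partial_{f_1}$ also gives $d\log g$. By non-degeneracy, $\xi$ restricts to the Euler field as a section of $T_Y(-\log B)|_{B_1}$.
Hence $\eta_1=\xi/f_1$ is a regular vector field on $Y^\circ$, it is tangent to $B_j$ for $j\neq1$, and $\eta_1(f_1)=1$ on $B_1$.
It extends to $Y$ by normality.

In this way we obtain vector fields $\eta_1,\dots,\eta_c$ with $\eta_i(f_j)(y)=\delta_{ij}$.
The local analytic flow of $\sum\eta_i$ moves $y$ into $Y\setminus B$. Therefore $Y$ is smooth at $y$. The $df_j$ are independent there, so the pair is snc.
\end{proof}

\subsection{A degeneration from the mirror triangulation}\label{sec:degeneration}

Now suppose that $\Delta$ is triangulable.

\begin{notation}\label{not:tight}
Let $\Pi$ be the set of pairs $(m,\ell)$ where $m\in E^\vee$ and $z^\ell$ occurs in $\tf_m$. Then
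\[Q_w=\{u:\ell\cdot u+w_m\geq0\text{ for all }(m,\ell)\in\Pi\}.\]
A pair is {\it tight} at $u$ if equality holds.
Shrink $C^\vee$ so that the collection of subsets of $\Pi$ which occur as the tight set of a point of $Q_w$ is independent of $w\in C^\vee$.
Fix a general and sufficiently divisible $w\in C^\vee$, and write $Q=Q_w$ and $w_0=0$.
\end{notation}

\begin{lemma}\label{lem:simple}
At a vertex $q$ of $Q$ exactly $d$ pairs $(m_i,\ell_i)$ are tight. The $m_i$ are distinct, the $\ell_i$ form a basis of $M_\Q$, and the solution $q_0$ of $\ell_i\cdot q_0=-1$ lies in $\nabla$.
\end{lemma}

\begin{proof}
The tight set $I$ of $q$ involves exactly $d$ points $m_i$. Choose one pair $(m_i,\ell_i)\in I$ for each.
The system $\ell\cdot u=-w'_m$, for $(m,\ell)\in I$, is solvable for all $w'\in C^\vee$, and hence for all $w'$.
So the $\ell_i$ form a basis, and every $u$ is the solution for some $w'$.
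Any pair $(m_i,\ell)\in I$ then has $\ell\cdot u=\ell_i\cdot u$ for all $u$, so $\ell=\ell_i$.
For $w'\in C^\vee$ the solution lies in $Q_{w'}$. Letting $w'$ tend to $\one$ gives the last claim.
\end{proof}

Let $\mathcal{R}$ be the span of the $\tf_m\tau^kt^j$ with $m\in k\Delta$ and $j\geq h_Q(m)$.
By Lemma~\ref{lem:vertices}, it is cut out of $\cO(U)[\tau^{\pm1},t^{\pm1}]$ by the valuations $(n,1,0)$ for $n\in E$, and $(q,0,1)$ for $q$ a vertex of $Q$.
As before, it is normal and finitely generated.
Let $\cX=\Proj\mathcal{R}\to\mathbb{A}^1$, using the grading by $\tau$. Over $t\neq0$ this is $X\times\Gm$.
Each component of the central fiber $\cX_0$ is given by a valuation $(q,1)$ with $q$ integral.
So $\cX_0$ is reduced, and the polar divisor of $\Omega\wedge d\log t$ is the sum of $\cX_0$ and the closure of $D\times\Gm$. In particular this pair is lc.

\begin{prop}\label{prop:free}
The elements $\theta_m=\tf_m\tau t^{w_m}$, for $m\in E^\vee\cup\{0\}$, have no common zero on $\cX$.
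Consequently $-K_X$ is Cartier, ample and base point free.
\end{prop}

\begin{proof}
Consider the component of $\cX_0$ given by a vertex $q$.
Its homogeneous coordinate ring embeds in $\CC[M][\tau]$ by taking the terms of $(q,0,1)$-weight zero and setting $t=1$.
By Lemma~\ref{lem:simple}, $\theta_{m_i}$ maps to a non-zero multiple of $z^{\ell_i}\tau$, while $\theta_0$ maps to $\tau$.

Suppose $z^\ell\tau^k$ occurs in the image of $\tf_m\tau^kt^j$. For all $u\in Q$ we have
\[\ell\cdot q=-j\leq-h_Q(m)\leq\lra{u,m}\leq\ell\cdot u.\]
So $\ell=\sum\lambda_i\ell_i$ with $\lambda_i\geq0$. Moreover,
$\sum\lambda_i=-\ell\cdot q_0\leq-\lra{q_0,m}\leq k$.
Hence a power of $z^\ell\tau^k$ is a monomial in $\tau$ and the $z^{\ell_i}\tau$.
The coordinate ring of the component is therefore integral over the subring generated by the $\theta_m$, and these have no common zero on $\cX_0$.

By properness they have none on a general fiber. The common zero locus is the same on all fibers over $t\neq0$, so it is empty.
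Thus $\cO_X(1)$ is an ample line bundle generated by $\Gamma_\one$. Its section $\tf_0$ has divisor $D\sim-K_X$.
\end{proof}

For the rest of the paper, $\Delta$ and $\nabla$ are both triangulable. We write $L$ for $\cO(-K_X)$ and its pullbacks, and $L^\vee$ for the mirror line bundle.
Let $Z\subset X$ be a general member of $|L|$ and put $\hZ=\pi^{-1}(Z)$.

\begin{cor}\label{cor:CY}
The map $\hZ\to Z$ is crepant, $K_{\hZ}\sim0$, and $\hZ$ has terminal Gorenstein quotient singularities. It is smooth if $d\leq4$.
\end{cor}

\begin{proof}
Let $v$ be a divisor over $\hX$ with center in $\hD$. Its log discrepancy for $\hX$ is the sum of its log discrepancy for $(\hX,\hD)$, a non-negative integer, and the positive integer $v(\hD)$.
The sum is $1$ only if $v\in N$ and $h_\Delta(v)=1$, in which case $v$ is already a divisor on $\hX$.
So $\hX$ is terminal.
Now apply Bertini's theorem and adjunction. Terminal Gorenstein quotient singularities have codimension at least four.
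\end{proof}

\section{Cohomology of boundary divisors}

The Hodge numbers of $\hZ$ will be expressed through the numbers
\[a_q=\sum_{n\in E}h^q(D_n,L^{-1}),\qquad a_q^\vee=\sum_{m\in E^\vee}h^q\bigl(D^\vee_m,(L^\vee)^{-1}\bigr),\]
where $D_m^\vee\subset\hX^\vee$ are the mirror boundary divisors. In this section we prove the following.

\begin{theorem}\label{thm:boundary}
For all $q$, we have $a_q=a^\vee_{d-1-q}$.
\end{theorem}

We keep Notation~\ref{not:tight}, and from now on view $Q$ as a real polytope.

\subsection{Tropical regions}

Fix $n\in E$. Every $(m,\ell)\in\Pi$ has $\ell\cdot n\geq-1$. Let $\Pi_n$ be the set of pairs with equality, and define
\[g_m(u)=\min\{\ell\cdot u+w_m:(m,\ell)\in\Pi_n\},\]
with $\min\varnothing=\infty$. Differences of these functions descend to $V_n=N_\R/\R n\cong\R^{d-1}$.

\begin{definition}
Let $R_{n,m}\subset V_n$ be the closed set where $g_m\leq g_{m'}$ for all $m'$. Let $\Theta_n\subset V_n$ be the set of points lying in at least two of the $R_{n,m}$.
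Put $c^i_{n,m}=\dim H^i_c(R_{n,m},\CC)$.
\end{definition}

For a torus the $R_{n,m}$ are convex. Here each $g_m$ is a minimum of several affine functions, and the $R_{n,m}$ need not even be connected.

\begin{lemma}\label{lem:Alexander}
We have $\dim\widetilde H^{q-1}(\Theta_n)=\sum_mc^{d-1-q}_{n,m}$, where $\widetilde H^{-1}(\varnothing)=\CC$.
\end{lemma}

\begin{proof}
Put $\gamma_m=g_m-\min_{m'\neq m}g_{m'}$. The complement of $\Theta_n$ is the disjoint union of the open sets $\{\gamma_m<0\}$, so
\[\widetilde H^{q-1}(\Theta_n)=H^q(V_n,\Theta_n)=\bigoplus_mH^q(V_n,\{\gamma_m\geq0\}).\]
Changing $w_m$ adds a constant to the piecewise linear function $\gamma_m$. As $w$ is general, $0$ is a regular value, and $\{\gamma_m>0\}\subset\{\gamma_m\geq0\}$ is a homotopy equivalence.
So the $m$-th summand is $H^q(V_n,V_n\setminus R_{n,m})$. By Alexander duality this is dual to $H_c^{d-1-q}(R_{n,m})$.
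\end{proof}

The same regions can be found on the boundary of $Q$. For an arbitrary $n\in N$, define
\begin{align*}
G_n&=\{x\in\partial Q:\ell\cdot n\leq-1\text{ for all pairs }(m',\ell)\text{ tight at }x\},\\
S_{n,m}&=\{x\in G_n:\text{some pair }(m,\ell)\text{ with }\ell\cdot n=-1\text{ is tight at }x\}.
\end{align*}

\begin{lemma}\label{lem:regions}
The dimension of $H^i_c(S_{n,m})$ is $c^i_{n,m}$ if $n\in E$, and $0$ otherwise.
\end{lemma}

\begin{proof}
First let $n\in E$. A point $x\in\partial Q$ lies in $G_n$ exactly when $x-\epsilon n$ is interior to $Q$ for small $\epsilon>0$.
So the projection to $V_n$ maps $G_n$ homeomorphically onto the interior $O$ of the image of $Q$, and it maps $S_{n,m}$ onto $R_{n,m}\cap O$.

Decompose $V_n$ into relatively open convex cells, according to the subset $I\subset\Pi_n$ on which $\ell\cdot u+w_{m'}$ is minimal. We claim that every cell meets $O$.
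Given a point of the cell, choose its lift $u$ so that this minimum is $0$.
For small $\epsilon>0$, the point $n+\epsilon u$ lies in $Q_{\one+\epsilon w}$ and has tight set $I$.
Since $\one+\epsilon w\in C^\vee$, some point of $Q$ also has tight set $I$. This point lies in $G_n$, which proves the claim.
As $O$ is open and convex, the inclusion of $\sigma\cap O$ in $\sigma$ is an isomorphism on $H^*_c$ for every cell $\sigma$. Filtering by cells, we get $H_c^*(R_{n,m}\cap O)\cong H^*_c(R_{n,m})$.

For $n=0$ the set $S_{n,m}$ is empty. So suppose $n\notin\nabla$.
For a non-empty set $I$ of pairs $(m,\ell)$ with $\ell\cdot n=-1$, let $\Phi$ be the ordinary face of $Q$ on which $I$ is tight.
By Mayer--Vietoris for a finite closed cover, it is enough to show $H^*_c(\Phi\cap G_n)=0$ for each such $\Phi$.
We may assume $\Phi\cap G_n\neq\varnothing$.
Let $I'\supset I$ be the tight set of a relative interior point $x$ of $\Phi$. Then $\ell\cdot n\leq-1$ on $I'$.
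For small $\epsilon>0$, the point $x-\epsilon n$ lies in $Q_{w-\epsilon\one}$, and its tight set consists of the pairs in $I'$ with $\ell\cdot n=-1$.
But $I'$ is the smallest tight set containing $I$, for every parameter in $C^\vee$. So $\ell\cdot n=-1$ on all of $I'$.

As $w$ tends to $\one$, the face $\Phi$ tends to a polytope $\Phi_\one\subset\nabla$ whose normal fan is refined by that of $\Phi$.
We have just shown that $n$ lies in the translate of the affine span of $\Phi$ which contains $\Phi_\one$.
For divisible $k$, the polytope $k(\Phi_\one-n)$ therefore defines a nef line bundle on the toric variety of $\Phi$.
Its inverse has a non-zero section of weight $0$ on the chart of a face of $\Phi$ exactly when the interior of that face lies in $G_n$.
So the weight $0$ part of the \v{C}ech complex indexed by faces is the cellular complex computing $H^*_c(\Phi\cap G_n)$.
Its cohomology vanishes by Item~\ref{it:BB} of \S\ref{sec:facts}, since $n\notin\Phi_\one$.
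\end{proof}

\subsection{A lower bound}

\begin{prop}\label{prop:lower}
For $n\in E$, we have $h^q(D_n,L^{-1})\geq\sum_{m\in E^\vee}c^{d-1-q}_{n,m}$.
\end{prop}

\begin{proof}
Apply Item~\ref{it:dlt} of \S\ref{sec:facts} to the family $\cX$ of \S\ref{sec:degeneration}, extracting the valuation $(n,0)$ as a divisor $\cS$.
The base change only replaces $w$ by a multiple.
The pair $(\cS,\partial\cS)$ given by adjunction is dlt, and $\partial\cS$ contains the reduced central fiber $\cS_0$.
By Proposition~\ref{prop:free}, the $\theta_m$ generate a line bundle on $\cS$. Let $\cZ\subset\cS$ be the zero locus of a general linear combination of them.
Then $(\cS,\partial\cS+\cZ)$ is dlt. We proceed in three steps.

First we reduce to the dual complex $\mathcal{K}$ of the central fiber $\cZ_0$.
A general fiber $\cS_t$ is birational to $D_n$ over $X$, and both are rational varieties with rational singularities. So
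\[h^q(D_n,L^{-1})=h^q(\cS_t,L^{-1})=\dim\widetilde H^{q-1}(\cZ_t,\cO),\]
where the tilde denotes cohomology reduced by the constants.
By Item~\ref{it:DB}, this number is unchanged at $t=0$, and $H^i(\cZ_0,\cO)=\mathrm{Gr}^0_FH^i(\cZ_0,\CC)$.
The latter contains the weight zero part $W_0H^i(\cZ_0,\CC)$.
The strata of $\cZ_0$ have rational singularities, so $\mathrm{Gr}_F^0$ of their cohomology injects into the cohomology of a resolution, and they have no weight zero classes in positive degree.
The Mayer--Vietoris spectral sequence then gives $W_0H^i(\cZ_0,\CC)=H^i(\mathcal{K})$. Thus
\[h^q(D_n,L^{-1})\geq\dim\widetilde H^{q-1}(\mathcal{K}).\]

Next we determine which strata of $\cS_0$ meet $\cZ$.
The residue of $\Omega\wedge d\log t$ along $\cS$ is the invariant form of the torus $\Spec\CC[n^\perp]\times\Gm$.
By Item~\ref{it:lc}, the strata of $(\cS,\partial\cS)$ subdivide $V_n\times\R_{\geq0}$ into simplicial cones.
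Slicing at height one decomposes $V_n$ into cells $\rho$, one for each stratum $\cS_\rho$ contained in $\cS_0$.
Each cell is the product of a simplex and an orthant, and the bounded cells form the dual complex of $\cS_0$.

For $u$ in the interior of $\rho$, the valuation $(u,1)$ has center $\cS_\rho$, and it takes the value $g_m(u)-g_{m'}(u)$ on $\theta_m/\theta_{m'}$.
Since the $\theta_m$ generate the line bundle, $\theta_m|_{\cS_\rho}\neq0$ if and only if $u\in R_{n,m}$.
The non-zero restrictions are linearly independent by (M2), because $\cS_\rho$ is the center of a monomial valuation of $T\times\Gm$.
If there is only one of them, it vanishes nowhere on $\cS_\rho$. If there are several, they define a non-constant map.
So $\cZ$ meets $\cS_\rho$ if and only if $\rho\subset\Theta_n$.
Collapsing the orthant factors retracts $\Theta_n$ onto the union $\Theta_n^b$ of its bounded cells.

Finally we compare $\mathcal{K}$ with $\Theta_n^b$. There is a cellular surjection $\mathcal{K}\to\Theta^b_n$, and the cells over $\rho$ are the components of $\cZ\cap\cS_\rho$.
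For cells of $\Theta_n^b$ with $\cS_{\rho'}\subset\cS_\rho$, we claim that all fibers of
\[\pi_0(\cZ\cap\cS_{\rho'})\to\pi_0(\cZ\cap\cS_\rho)\]
have the same size.
If the image of $\cS_\rho$ under the $\theta_m$ has dimension at least two, the target is a point by Bertini's theorem.
Otherwise both strata map onto the same curve. The map on $\pi_0$ is then induced by a finite map between their Stein factorizations, which is unramified over a general hyperplane section. This proves the claim.
It follows that averaging a cochain over the cells above each $\rho$ commutes with the coboundary, and is a left inverse to pullback.
So $\widetilde H^*(\Theta_n)\to\widetilde H^*(\mathcal{K})$ is injective, and Lemma~\ref{lem:Alexander} finishes the proof.
\end{proof}

\subsection{An upper bound}

\begin{prop}\label{prop:upper}
For $m\in E^\vee$, we have $h^i\bigl(D^\vee_m,(L^\vee)^{-1}\bigr)\leq\sum_{n\in E}c^i_{n,m}$.
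\end{prop}

\begin{proof}
Write $\Gamma^\vee_a=H^0(\hX^\vee,\cO(\sum a_{m'}D_{m'}^\vee))$, and let $\delta_m\in\Z^{E^\vee}$ be the coordinate vector of $m$.
Then $\hX^\vee=\Proj\bigoplus_j\Gamma^\vee_{jw}$, and $(L^\vee)^{-1}|_{D^\vee_m}$ is the sheaf of the graded module
\[\bigoplus_j\Gamma^\vee_{jw-\one}\big/\Gamma^\vee_{jw-\one-\delta_m}.\]
All these spaces are spanned by $\tf$-functions.
Filter them by the linear function of (M1). The Rees construction gives a flat degeneration in which each $\tf_u$ is replaced by $z^u$.
The variety degenerates to the toric variety of the ordinary polytope $Q$.
The sheaf degenerates to the sheaf $\mathcal{F}$ of the monomial module whose $j$-th piece has basis the lattice points of $Q_{jw-\one}\setminus Q_{jw-\one-\delta_m}$.
By semicontinuity it suffices to compute $h^i(\mathcal{F})$.

Let $x$ be a rational interior point of an ordinary face of $Q$, and let $n\in N$.
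On the affine chart of this face, the weight $-n$ part of $\mathcal{F}$ is one dimensional if
\[jx-n\in Q_{jw-\one}\setminus Q_{jw-\one-\delta_m}\quad\text{for }j\gg0,\]
and zero otherwise. Only the pairs tight at $x$ matter for large $j$.
Membership in the first set says that $\ell\cdot n\leq-1$ for all of them. Given this, non-membership in the second says that some tight pair $(m,\ell)$ has $\ell\cdot n=-1$.
So the condition is $x\in S_{n,m}$.
The \v{C}ech complex indexed by the faces of $Q$ now gives $H^i(\mathcal{F})=\bigoplus_{n\in N}H^i_c(S_{n,m})$. Apply Lemma~\ref{lem:regions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Summing Propositions~\ref{prop:upper} and~\ref{prop:lower}, we obtain
\[a^\vee_{d-1-q}\leq\sum_{n\in E,\ m\in E^\vee}c_{n,m}^{d-1-q}\leq a_q.\]
The hypotheses are symmetric in $\Delta$ and $\nabla$, so also $a_q\leq a^\vee_{d-1-q}$.
\end{proof}

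In particular both bounds are equalities, so the $a_q$ can be read off from the Newton polytopes of the $\tf$-functions.

\section{Mirror symmetry for Hodge numbers}

\subsection{Batyrev's formulas}

Let $d\geq4$.
By Proposition~\ref{prop:orbifold}, $(\hX,\hD)$ is the coarse space of a smooth Deligne--Mumford stack with a normal crossing divisor, to which $\hZ$ is transverse.
We take sheaves of forms on this stack, where Serre duality and Hodge theory hold as usual \cite{Ste}.
By Corollary~\ref{cor:CY} and \cite{Yas}, the stringy Hodge numbers of $Z$ are the orbifold Hodge numbers of $\hZ$.
Since $\hZ$ is terminal and Gorenstein, its twisted sectors have age at least two. So $h^{p,q}_\st(Z)=h^{p,q}(\hZ)$ for $p\leq1$.

The bundle $\cE=\Omega^1_{\hX}(\log\hD)$ is trivial for a torus. The next lemma is our substitute for this fact.

\begin{lemma}\label{lem:E}
We have $h^q(\cE)=h^q(\cE^*)$ for all $q$. These numbers vanish for $q\geq2$, and $h^0(\cE)-h^1(\cE)=d-r$.
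\end{lemma}

\begin{proof}
The form $\varpi$ gives an isomorphism $\cE\oplus\cO^k\cong\cE^*\oplus\cO^k$, which proves the first claim.
Next, $\cE^*\cong\Omega^{d-1}_{\hX}(\log\hD)$, so $H^q(\cE^*)$ is a subquotient of $H^{d-1+q}(U,\CC)$. This vanishes for $q\geq2$ because $U$ is affine.
Finally, $\hX$ and the $D_n$ are rational, so the residue sequence gives
\[0\to H^0(\cE)\to\CC^E\to\Pic(\hX)\otimes\CC\to H^1(\cE)\to0.\]
The complement of $T$ in $\hX$ has $|E|+r$ components, so $\Pic(\hX)$ has rank $|E|+r-d$.
\end{proof}

\begin{theorem}\label{thm:formula}
We have $h^{0,q}(\hZ)=0$ for $0<q<d-1$, and
\begin{align*}
h^{1,1}(\hZ)&=|E|-d+r-a_0+a_1,\\
h^{1,q}(\hZ)&=a_q\qquad\text{for }2\leq q\leq d-3,\\
h^{1,d-2}(\hZ)&=|E^\vee|-d+r-a_{d-1}+a_{d-2}.
\end{align*}
\end{theorem}

\begin{proof}
By Kawamata--Viehweg vanishing, $L^{-1}$ and $L^{-2}$ have cohomology on $\hX$ only in degree $d$. Their dimensions there are $1$ and $h^0(L)=|E^\vee|+1$.
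This gives the first claim, and hence $h^{1,0}=h^{1,d-1}=0$.
It also shows that $L^{-1}|_{\hZ}$ has cohomology only in degree $d-1$, of dimension $|E^\vee|$.

Put $Z_n=\hZ\cap D_n$ and $\cE_Z=\Omega^1_{\hZ}(\log\sum Z_n)$. We have exact sequences
\begin{gather*}
0\to\cE\otimes L^{-1}\to\cE\to\cE|_{\hZ}\to0,\qquad
0\to L^{-1}|_{\hZ}\to\cE|_{\hZ}\to\cE_Z\to0,\\
0\to\Omega^1_{\hZ}\to\cE_Z\to\bigoplus_n\cO_{Z_n}\to0,\qquad
0\to L^{-1}|_{D_n}\to\cO_{D_n}\to\cO_{Z_n}\to0.
\end{gather*}
By Serre duality and Lemma~\ref{lem:E}, $h^q(\cE\otimes L^{-1})=h^{d-q}(\cE)$, which vanishes for $q\leq d-2$.
So the first two sequences give $H^q(\cE_Z)=H^q(\cE)$ for $q\leq d-3$.
The residue map $H^1(\cE_Z)\to H^1(\cO_{Z_n})$ therefore factors through $H^1(\cO_{D_n})=0$.
The third sequence now gives
\[h^{1,1}=\sum_nh^0(\cO_{Z_n})-(d-r),\qquad h^{1,q}=\sum_nh^{q-1}(\cO_{Z_n})\quad\text{for }2\leq q\leq d-3.\]
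By the fourth sequence, these two sums are $|E|-a_0+a_1$ and $a_q$.

Only $h^{1,d-2}$ remains. Taking Euler characteristics in the four sequences, we find
\[\chi(\Omega^1_{\hZ})=\bigl(1-(-1)^d\bigr)(d-r)+(-1)^d|E^\vee|-|E|+\sum_q(-1)^qa_q.\]
Subtracting the terms already computed gives the last formula.
\end{proof}

For a torus we have $r=0$, and these are Batyrev's formulas.

\begin{theorem}\label{thm:mirror}
We have $h^{p,q}_\st(Z)=h^{d-1-p,q}_\st(Z^\vee)$ whenever $p$ or $q$ lies in $\{0,1,d-2,d-1\}$. If $d=4$ or $d=5$, this holds for all $p$ and $q$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:boundary} and~\ref{thm:formula} give $h_\st^{p,q}(Z)=h_\st^{p,d-1-q}(Z^\vee)$ for $p\leq1$.
The first claim follows by Hodge symmetry and Poincar\'e duality.
This covers every entry if $d=4$, and every entry except $h^{2,2}_\st$ if $d=5$.
For a Calabi--Yau fourfold, the stringy Libgober--Wood identity \cite[\S3]{Bat00} reads
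\[\sum_{p,q}(-1)^{p+q}h_\st^{p,q}\left((p-2)^2-\tfrac13\right)=0.\]
It determines $h_\st^{2,2}$ from the other entries, and it is invariant under $p\mapsto4-p$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $U_1$ be the cluster surface of type $A_2$, and let $S$ and $S^\circ$ be the polar bigons of \cite[\S5.3]{FM}. They have $2$ and $8$ non-zero lattice points.
The minimal model of $S$ is a del Pezzo surface of degree two. Its minimal resolution $\hX_1$ has a boundary cycle of eight curves, six of anticanonical degree $0$ and two of degree $1$. The mirror surface $\hX_1^\vee$ has a boundary cycle of two curves.

Take $U=U_1\times U_1$ and $\Delta=S\times S$.
Both $\nabla$ and $\Delta$ are triangulable by Remark~\ref{rem:converse}. For $\nabla$ use $\hX_1\times\hX_1$. For $\Delta$ use the toroidal blow-up of $\hX^\vee_1\times\hX_1^\vee$ given by staircase triangulations of the products of simplices which make up $\partial\Delta$.
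Here $|E|=16$, $|E^\vee|=8$ and $d=r=4$.
Each of the twelve divisors coming from a curve of degree $0$ contributes $1$ to $a_2$, and all other $a_q$ vanish.
So $(h^{1,1},h^{2,1})$ is $(16,20)$ for $\hZ$ and $(20,16)$ for $\hZ^\vee$.
\end{example}

We close by showing that Theorem~\ref{thm:mirror} is false for arbitrary reflexive sets.

\begin{example}\label{ex:failure}
The cluster variety with exchange relations $xx'=1+y^3$ and $yy'=1+x^3$ is the surface $xyz=1+x^3+y^3$.
Its quotient $U_1$ by the scalar action of $\mu_3$ is the complement in $\mathbb{P}^2$ of the nodal cubic $F:=xyz-x^3-y^3=0$.
In the language of \cite{CMMM}, $U_1$ has the seed datum
\[N=\Z^2+\Z(\tfrac13,\tfrac13),\qquad e_1=(1,0),\quad e_2=(0,1),\qquad v_1=(0,3),\quad v_2=(-3,0).\]
It is isomorphic to its mirror. Properties (M1)--(M5) hold with $r=2$, the $\tf$-functions being the $\mu_3$-invariant ones.

Let $n=(-\frac13,-\frac13)$ be the valuation along the cubic, and put $\Delta_1=K(n,1)$ and $\nabla_1=\Delta_1^\circ=\hull(\{0,n\})$.
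The lattice points of $\Delta_1$ index a basis of the base point free system of plane cubics. So $\Delta_1$ is integral, and hence reflexive.
Every other non-zero point of $N$ has order at least two on the cubic, so the lattice points of $\nabla_1$ are $0$ and $n$.
In the coordinates of the mirror,
\[\tf_n=\frac{1+x'^3+y^3}{x'y}=a+b+\frac1{ab},\qquad a=\frac{x'^2}{y},\quad b=\frac{y^2}{x'}.\]
This function defines a rational elliptic surface with a section.

Now consider the reflexive set $\nabla_1\times\nabla_1$ and its polar.
The hypersurface of the first is a general bilinear relation between two copies of $\tf_n$.
It is birational to the fiber product of two rational elliptic surfaces with no common singular fiber. This is a smooth Calabi--Yau threefold of Euler number $0$ \cite{Sch}.
The hypersurface of the polar is $G_1/F_1+G_2/F_2=0$ in $U_1\times U_1$, where $F_1$ and $F_2$ are the two copies of $F$ and the $G_i$ are general cubics.
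It is also birational to a fiber product of rational elliptic surfaces, but now the two nodal fibers $F_i=0$ lie over the same point, and no other singular fibers do.
This Calabi--Yau threefold has one node, and its stringy Euler number is $2$.

Stringy Euler numbers are birational invariants of projective Calabi--Yau varieties with canonical singularities, and those of mirror threefolds are opposite. So no such models of these two hypersurfaces have mirror Hodge numbers.
\end{example}

\end{document}
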